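\documentclass[11pt,fleqn,centertags]{article}
\usepackage{mathptmx}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{rmk}{Remark}

\DeclareMathOperator{\dist}{dist}
\def\Hy{\mathbb{H}}
\def\PP{\mathcal{P}}
\def\D{\mathcal{D}}
\def\OO{\mathcal{O}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}

\begin{document}
\title{\textbf{Elementary bounds for fields of definition of arithmetic
Kleinian reflection groups}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of Belolipetsky's bounds for the degree and the
discriminant of the field of definition of an arithmetic Kleinian reflection group.
\end{abstract}

\section{Introduction}

Belolipetsky \cite{B} proved that the field of definition of an arithmetic Kleinian
reflection group has degree at most $70$, and bounded its discriminant. His proof starts
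from Agol's covolume bound \cite{A}, which depends on the spectral gap for congruence
groups and hence on the theory of automorphic forms. It also uses Borel's volume formula
\cite{Bo}, an estimate of Chinburg and Friedman \cite{CF}, analytic bounds for class
numbers and regulators, and a computer search through quadratic fields. With further
analytic input, Belolipetsky and Linowitz \cite{BL} lowered the degree to $18$. Among the
arguments that avoid spectral theory, Nikulin's \cite{N2} gives $88$ after extensive
numerical case analysis, and that of Fisher and Hurtado \cite{FH} gives finiteness
without explicit constants.

Here we prove the whole theorem of \cite{B} without any of these tools. Apart from the
standard description of arithmetic reflection groups, we need only linear algebra, plane
hyperbolic geometry and basic facts on discriminants, including Minkowski's bound. No
computer is used.

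For cocompact groups we follow Nikulin in two respects. We look at the face farthest from
an interior point \cite[Lemma 3.2.1]{N1}, and we apply polynomials of small size to the
nearby Gram entries \cite{N2}. Like Bogachev \cite{Bog}, we keep the dependence of the
geometric estimate on the dihedral angles. Comparing upper and lower bounds for a
discriminant is also a familiar device, see e.g.\ \cite{MM}. The main saving comes from
inequality \eqref{poly}, which treats all the angles $\pi/m$, $m\ge4$, at once. (Its factor
$xz(x-1)(z-1)$ occurs in \cite{N2}, where it is estimated separately for each $m$.) For
non-cocompact groups we use the usual test for non-reflectivity, a symmetry of infinite
order of the fundamental polyhedron (cf.\ \cite{Bu}). One formula provides such a symmetry
for all large discriminants.

\section{Preliminaries}

An {\em arithmetic Kleinian reflection group} is the orientation preserving subgroup
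$\Gamma$ of an arithmetic group $W$ generated by the reflections in the faces of a Coxeter
polyhedron $\PP\subset\Hy^3$. By \cite[Lemma 7]{V1}, there are a totally real field
$F\subset\R$ and a quadratic form $f$ on $F^4$ of signature $(3,1)$, whose other conjugates
are positive definite, such that $W$ preserves $f$ and an $\OO_F$-lattice in $F^4$. The
field of definition of $\Gamma$ is $k=F(\sqrt{\det f})$, and $\Gamma$ is cocompact unless
$F=\Q$ and $f$ is isotropic \cite[Ch.~10]{MR}. We put $d=[F:\Q]$, so that $k$ has degree
$n_k=2d$. The absolute value of the discriminant of a field $K$ is denoted by $\D_K$. The
{\em other conjugates} of an element of $F$ are its images under the $d-1$ non-identity
embeddings.

Let $e_i\in\R^{3,1}$ be the outward unit normal to the face $\Pi_i$ of $\PP$, and put
$a_{ij}=-2(e_i,e_j)$. For $i\ne j$, either $a_{ij}\ge2$, or $a_{ij}=2\cos(\pi/m)$ with an
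integer $m\ge2$. The cyclic products $a_{ij}a_{jl}\cdots a_{ri}$ lie in $\OO_F$, and each
non-identity embedding takes them to the corresponding products for a system of unit
vectors in Euclidean space. We also recall that in a compact hyperbolic polygon without
obtuse angles, non-adjacent sides lie on ultraparallel lines. See \cite{V1,V2} for these
facts.

We need two inequalities. First, if $t_1,\dots,t_n$ lie in an interval of length $\ell$, then
\begin{equation}\label{vdm}
\prod_{i<j}(t_i-t_j)^2\le(4n)^n(\ell/4)^{n(n-1)}.
\end{equation}
To see this, replace $t^j$ in the Vandermonde determinant by the monic Chebyshev polynomial
of the interval, which is bounded there by $2(\ell/4)^j$, and apply Hadamard's inequality.

Second, if $x,y,z\ge0$ and $x+y+z=4$, then
\begin{equation}\label{poly}
|\Phi(x,y,z)|\le\tfrac14,\qquad \Phi=xyz\,(xyz-1)(x-1)(y-1)(z-1).
\end{equation}
Indeed, fix $s=xyz>0$. Then $r=(x-1)(y-1)(z-1)$ is an affine function of the one free
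coefficient of the cubic with roots $x,y,z$. Distinct positive roots persist under
perturbation, so $|r|$ attains its maximum when two roots coincide. We may thus take
$x=y=1+w$, $z=2-2w$ with $|w|\le1$. Now $r=w^2(1-2w)$, $s=2(1+w)(1-w^2)\le4$, and
\begin{equation*}
1+4\Phi=(1-2w^2)^2\bigl(1+4w^2(1-w^2)(3+2w)\bigr)\ge0.
\end{equation*}
For the upper bound, if $r<0$ then $r\ge-1$ and $\Phi=s(1-s)|r|\le\frac14$. If $r\ge0$,
then $s-1\le1+2w$ gives $\Phi\le s\,w^2(1-4w^2)\le\frac14$.

\section{Results}

\begin{Theorem}[Belolipetsky]
The field of definition $k$ of an arithmetic Kleinian reflection group satisfies
$n_k\le70$ and $\D_k<4.4\times10^{273}$. For a non-cocompact group, $n_k=2$ and
$\D_k\le9240$.
\end{Theorem}

\begin{rmk}
The proof gives $\D_k<10^{269}$ in general and $\D_k\le96^2=9216$ for non-cocompact groups.
Much sharper results are known by harder methods, see \cite{BL} and \cite{SW}.
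\end{rmk}

\section{Proof of Theorem 1}

In \ref{arith}--\ref{disc} the polyhedron $\PP$ is compact. Our first aim is to show that
\begin{equation}\label{goal}
d\le35\quad\text{and}\quad\log\bigl(64^d\,\D_F^2\bigr)<550.
\end{equation}

\subsection{}\label{arith}

Either of the following conditions implies \eqref{goal}.
\begin{itemize}
\item[(A)] There is $p\in\OO_F$ with $|p|<3745$ which lies outside $[0,9/4]$, while its
other conjugates lie in this interval.
\item[(B)] There are $x,y,z\in\OO_F$ with $x+y+z=4$, $x\le256$, $2\le y<4$ and $z<0$, whose
other conjugates are non-negative.
\end{itemize}

We may suppose that $n=d-1>0$. Assume (A). Since $p$ differs from its other conjugates, it
generates $F$, and \eqref{vdm} gives $\D_F\le3750^{2n}(4n)^n(9/16)^{n(n-1)}$. Together with
Minkowski's bound this yields
\begin{equation*}
\frac2n\log\frac{d^d}{d!}\le\frac1n\log\D_F\le16.46+\log4n-0.575(n-1).
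\end{equation*}
At $n=35$ the left side exceeds $1.9$ and the right side is less than $1.86$. From there
on the right side decreases, and the left side increases because
$d^d/d!=\prod_{j\le n}(1+1/j)^j$. Hence $n\le34$, and then
\begin{equation*}
\log\bigl(64^d\,\D_F^2\bigr)\le4.16+n(48.07-1.15n)<550.
\end{equation*}

Assume (B). Then $0<-z<x\le256$. If $x=1$, then $p=yz=y(3-y)$ satisfies (A). Otherwise
$\Phi(x,y,z)$ is a non-zero algebraic integer of absolute value less than
$2^{18}(2^{18}+1)\cdot255\cdot3\cdot257<4^{27}$. Its norm has absolute value at least $1$, so
\eqref{poly} gives $d\le27$.

To bound $\D_F$, let $K=\Q(y)$ have degree $m$ and put $r=d/m$. By \eqref{vdm},
$\D_K\le(4m)^m$. Since $z$ generates $F$, we have $F=K(x)$. Over each non-identity
embedding of $K$, the $r$ conjugates of $x$ lie in $[0,4]$. Over the identity, all but $x$
itself lie in $[0,4-y]\subset[0,2]$. Applying \eqref{vdm} to each of these sets, we get
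\begin{equation*}
\D_F\le\D_K^r\,(4r)^d\,256^{2(r-1)}\,2^{-(r-1)(r-2)}
\le(16d)^d\,2^{(r-1)(18-r)}\le432^{27}\,2^{72},
\end{equation*}
and \eqref{goal} follows.

\subsection{}\label{face}

Choose an interior point of $\PP$, and let $\Pi_0$ be a face whose plane is farthest from
it. Write the point as $o\cosh t-e_0\sinh t$, with $o$ in that plane. For $i\ne0$ put
$b_i=a_{0i}/2$ and $h_i=-(e_i,o)$. By the choice of $\Pi_0$ we have
$0<h_i\cosh t-b_i\sinh t\le\sinh t$, so
\begin{equation}\label{height}
0<h_i<1+b_i.
\end{equation}
Now $e_i=-b_ie_0+h_io+u_i$, where $u_i$ lies in the Euclidean plane orthogonal to $e_0$ and
$o$, and $|u_i|^2=1-b_i^2+h_i^2<2+a_{0i}$. Taking inner products, we obtain
\begin{equation}\label{narrow}
\sqrt{2+a_{ij}}<\sqrt{2+a_{0i}}+\sqrt{2+a_{0j}}\qquad(i,j\ne0).
\end{equation}
Let $\Pi_1,\dots,\Pi_N$ be the neighbours of $\Pi_0$ in cyclic order. For these faces
\eqref{narrow} gives $a_{ij}<14$. The sides of $\Pi_0$ have normals $e_i+b_ie_0$. These have
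pairwise non-positive inner products, so $\Pi_0$ has no obtuse angles.

To three faces $\Pi_i,\Pi_j,\Pi_l$ among $\Pi_0,\dots,\Pi_N$ we attach the numbers
\begin{equation*}
a=a_{il},\quad b=a_{ij},\quad c=a_{jl},\quad z=4-a^2-b^2-c^2-abc.
\end{equation*}
Here $z\in\OO_F$ is four times the Gram determinant of $e_i,e_j,e_l$, so its other conjugates
are non-negative. Call the triple {\em good} if $z<0$, $1\le b<2$, $c\le b$, and in addition
$a^2<62.4$ when $(b,c)=(1,0)$. A good triple yields (A) or (B):
\begin{itemize}
\item if $b\ge\sqrt2$, then $x=a^2+c^2+abc$, $y=b^2$ and $z$ satisfy (B), the conjugates of
$x$ being non-negative because those of $b$ lie in $[-2,2]$;
\item if $(b,c)=(1,0)$, then $p=a^2z=a^2(3-a^2)$ satisfies (A);
\item if $(b,c)=(1,1)$, then $p=z=(2+a)(1-a)$ satisfies (A).
\end{itemize}

Suppose that $N\ge4$. If some neighbour is not orthogonal to $\Pi_0$, choose a side $i$ with
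$a_{0i}$ largest and a side $l$ not adjacent to it. These sides are ultraparallel, so
$\Pi_i,\Pi_0,\Pi_l$ have $z<0$. For $(b,c)=(1,0)$, inequality \eqref{narrow} gives
$a^2<(3+2\sqrt6)^2<62.4$. The triple is therefore good.

If all the neighbours are orthogonal to $\Pi_0$, then $a_{ij}<6$ for them by \eqref{narrow}.
Three consecutive neighbours, the first two meeting at the smallest angle of $\Pi_0$, form a
good triple unless $\Pi_0$ is right-angled. In that case $N\ge5$, so $X=a_{13}^2$,
$Y=a_{24}^2$ and $Z=a_{14}^2$ lie between $4$ and $36$. The vectors $e_1,\dots,e_4$ are
orthogonal to $e_0$, and the vanishing of their Gram determinant reads $4Z=(4-X)(4-Y)$. Hence
\begin{equation*}
p=Z(X+Y+Z-4)=\frac{X(4-X)}4\cdot\frac{Y(4-Y)}4
\end{equation*}
is an algebraic integer between $32$ and $3744$ whose other conjugates lie in $[0,1]$. Thus
(A) holds.

Finally, let $N=3$, so that all the $a_{ij}$ with $0\le i,j\le3$ are less than $2$. A triple
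with $z<0$ is good once it is suitably ordered. Suppose that all triples have $z\ge0$. If
$a_{ij}^2>3$ for some $i\ne j$, then the other two normals are orthogonal to $e_i$ and $e_j$.
This makes the Gram matrix of the basis $e_0,\dots,e_3$ positive definite, which is absurd.
So its entries lie in $\Q(\sqrt2,\sqrt3,\sqrt5)$. Its determinant is negative and has
positive other conjugates, hence generates $F$. Therefore $F\subset\Q(\sqrt2,\sqrt3,\sqrt5)$,
which gives $d\le8$ and $\D_F<10^{10}$.

This proves \eqref{goal}, and in particular $n_k\le70$.

\subsection{}\label{disc}

To pass from $F$ to $k$ we need a face near $\Pi_0$ which is not orthogonal to it. If some
neighbour has this property, put $E=\{e_0,\dots,e_N\}$.

Otherwise $\Pi_0$ is a Coxeter polygon, so its area is at least $\pi/42$. The ray entering
$\PP$ orthogonally at an interior point $o'$ of $\Pi_0$ leaves it through a face $\Pi_j$
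with $0<-(e_j,o')<b_j$. Suppose that $b_j>400$. Then $e_j+b_je_0=(b_j^2-1)^{1/2}\zeta$ for a
point $\zeta$ in the plane of $\Pi_0$. Using \eqref{height}, we see that
$\cosh^2\dist(\zeta,o)$ and $\cosh^2\dist(\zeta,o')$ are both less than $(b_j+1)/(b_j-1)$.
Hence $\cosh\dist(o,o')<1+4/399$. This confines $o'$ to a disc of area $8\pi/399<\pi/42$. So
some $o'$ gives a face with $0<b_j\le400$, and we put $E=\{e_0,\dots,e_N,e_j\}$.

In both cases $E$ spans $\R^{3,1}$, and by \eqref{narrow} all the numbers $a_{ij}$ for
$e_i,e_j\in E$ are less than $1000$. Moreover, $E$ does not split into two non-empty
orthogonal parts. Indeed, the part containing $e_0$ contains the added vector, if there is
one, and in any case contains one of $e_1,\dots,e_N$. A splitting would thus divide the sides
of $\Pi_0$ into two mutually perpendicular families. Then $\Pi_0$ would be a rectangle or a
triangle with two right angles.

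We can therefore choose successively a basis $\varepsilon_1,\dots,\varepsilon_4$ in $E$ such
that for each $i>1$ there is $i'<i$ with $x_i=4(\varepsilon_i,\varepsilon_{i'})^2\ne0$. Take a
non-zero multiple $v_1\in F^4$ of $\varepsilon_1$, and put
$v_i=2(v_{i'},\varepsilon_i)\varepsilon_i$. This vector lies in $F^4$, being the difference
between $v_{i'}$ and its reflection, and $f(v_i)=x_if(v_{i'})$. Computing $\det f$ in the
basis $v_1,\dots,v_4$, we find
\begin{equation*}
k=F(\sqrt\delta),\qquad
\delta=\det\bigl(2(\varepsilon_i,\varepsilon_j)\bigr)\prod_{i\in J}x_i\in\OO_F
\end{equation*}
for some $J\subset\{2,3,4\}$. By Hadamard's inequality, $|\delta|\le16\cdot10^{30}$. At the
other embeddings the vectors are Euclidean, so Gram--Schmidt orthogonalization bounds the
determinant by $16\prod_{i>1}(1-x_i/4)$. Since $x(1-x/4)\le1$, the other conjugates of
$\delta$ lie in $[0,16]$. Now \eqref{goal} gives
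\begin{equation*}
\D_k\le\D_F^2\,|\mathrm{N}_{F/\Q}(4\delta)|\le64^d\,\D_F^2\cdot10^{30}<10^{269}.
\end{equation*}

\subsection{}

From now on $\Gamma$ is non-cocompact, so $F=\Q$, $n_k=2$ and $f$ is isotropic. We first choose
a convenient lattice by a form of Watson's reduction \cite{W}.

Fix an isotropic line in $\Q^4$. Consider the pairs $(L,Q)$, where $L$ is a $W$-invariant
lattice and $Q$ is a positive rational multiple of $f$ with $Q(L)\subset\Z$. Put
$B(v,v')=Q(v+v')-Q(v)-Q(v')$. Let $u\in L$ be a primitive vector on the fixed line, and let
$B(u,L)=n\Z$ with $n>0$. Choose a pair with $|\det B|$ minimal and, subject to this, with $n$
minimal.

We claim that $n=1$. Suppose that a prime $p$ divides $n$. The lattice
\begin{equation*}
L'=\{v\in L:\ Q(v)\in p\Z,\ B(v,L)\subset p\Z\}
\end{equation*}
is $W$-invariant and contains $pL+\Z u$, which has index $p^3$ in $L$. If $[L:L']<p^2$, then
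$(L',Q/p)$ has a smaller determinant. If $L'=pL+\Z u$, then $(L',Q/p^2)$ is a pair with a
smaller determinant. Hence $[L:L']=p^2$, and $(L',Q/p)$ also has minimal determinant. Its
value of $n$ divides the old one, because $pL\subset L'$, and so is the same. The same
argument now gives $[L':L'']=p^2$. But $L''$ contains $pL+\Z u$, which has index $p$ in $L'$.
This proves the claim.

Consequently $u$ lies in a unimodular hyperbolic plane, and
\begin{equation*}
L=\Z\oplus\Z\oplus\Lambda,\qquad Q(x,y,t)=Q(t)-xy,
\end{equation*}
where $\Lambda$ is a positive definite binary lattice whose discriminant is $-\D_k$ times a square.

A {\em root} is a primitive vector $v\in L$ such that $q=Q(v)$ is positive and divides
$B(v,L)$. The reflections preserving $L$ are exactly those in roots. For every root
\begin{equation}\label{sqfree}
49\nmid q.
\end{equation}
Otherwise the $W$-invariant lattice $L+(7L^*\cap\frac17L)$, where $L^*$ is the dual of $L$ for
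$B$, would contain $v/7$. As $Q$ is integral on this lattice, this contradicts minimality.

Let $G$ be the discrete group of all isometries of $\Hy^3$ preserving $L$, and let $R$ be the
subgroup generated by its reflections. Since $R\supset W$, the chambers of $R$ have finite
volume and $G/R$ is finite. Thus the stabilizer of a chamber in $G$ is finite.

We use the upper half-space over the Euclidean plane $(\Lambda\otimes\R,Q)$, the point
$(\xi,h)$ being the ray through $(Q(\xi)+h^2,1,\xi)$. A root $(x,y,t)$ has $q\mid x$ and
$q\mid y$. If $y\ne0$, its mirror is the hemisphere with centre $t/y$ and radius
$\sqrt q/|y|\le1$. If $y=0$, its mirror is vertical. Let $\Omega$ be the set of points strictly
above all the hemispherical mirrors, and let $H$ be the group generated by the reflections in
the vertical ones. As $\Omega$ is open and connected, $H$ is transitive on the chambers meeting
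$\Omega$. The elements of $H$ preserve heights and act by $\xi\mapsto A\xi+t$, with
$A\in\mathrm{O}(\Lambda)$ and $t\in\Lambda$. Since $\Omega$ has infinite volume, $H\ne1$, so
$\mathrm{O}(\Lambda)$ contains a reflection.

\subsection{}

Assume that $\D_k>96^2$. We shall construct a symmetry of a chamber which has no fixed point.

As $\D_k>4$, the only rotations of $\Lambda$ are $\pm1$. So $\mathrm{O}(\Lambda)$ is generated by
the reflections in two orthogonal roots $u_1,u_2\in\Lambda$. We call the lines $\R u_i$ the
{\em axes} and put $q_i=Q(u_i)$, so that $4q_1q_2\ge\D_k$. For $z\in\Lambda$ and an integer
$q\ge1$ dividing $Q(z)$ and $B(z,\Lambda)$, we have
\begin{equation}\label{axis}
Q(z)\le48q\quad\Longrightarrow\quad z\text{ lies on an axis.}
\end{equation}
Indeed, otherwise $z$ and its mirror image span a binary lattice on which $Q/q$ is integral.
The discriminant of this form is $-\D_k$ times a non-zero square integer, whence
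$\D_k\le4(Q(z)/q)^2\le96^2$.

Since $2\Lambda\subset\Z u_1+\Z u_2$, the vectors $u_1,u_2$ form a basis of $\Lambda/7\Lambda$.
The {\em support} of $z\in\Lambda$ is the set of indices of its non-zero coordinates modulo
$7$. Number the axes so that $7\mid q_2$ implies $7\mid q_1$, and put
\begin{equation*}
(\nu,I)=\begin{cases}
(7,\{1,2\})&\text{if }7\mid q_1,\ 7\mid q_2,\\
(7,\{1\})&\text{if }7\mid q_1,\ 7\nmid q_2,\ q_1>84,\\
(1,\{1,2\})&\text{otherwise.}
\end{cases}
\end{equation*}
By this choice,
\begin{equation}\label{support}
\text{if $z$ has support $I$ and lies on an axis, then $\nu=7$ and $Q(z)>84$.}
\end{equation}
If $w\in\Lambda$ has support $I$, then $\nu$ divides $Q(w)$ and $B(w,\Lambda)$. Call such a $w$
{\em admissible} if $Q(w)/\nu\not\equiv0,\pm1\pmod7$. Admissible vectors exist. By
\eqref{sqfree}, one of $u_1$, $u_1+u_2$, $u_1+2u_2$ has support $I$ and $Q/\nu\not\equiv0$, and
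if the residue is $\pm1$ we double the vector.

\smallskip
{\em For admissible $w$, the point $(w/7,\sqrt\nu/7)$ lies in $\Omega$.}
Suppose that it lies on or below the mirror of a root $(x,y,t)$ with $y>0$. This means that
\begin{equation}\label{below}
Q(z)+\nu y^2\le49q,\qquad z=7t-yw.
\end{equation}
The number $q$ divides $y$, $Q(t)$ and $B(t,\Lambda)$, hence also $Q(z)$ and $B(z,\Lambda)$.
Moreover $Q(z)\le q(49-\nu q)\le48q$, so $z$ lies on an axis by \eqref{axis}. If $7\nmid y$,
then $z$ has support $I$, and \eqref{support} contradicts $q(49-7q)\le84$. Hence $7\mid y$.

If $\nu=7$ or $7\nmid q$, then $\nu y^2\ge49q$, with equality only for $y=7$, $q=\nu$. So
\eqref{below} forces these values and $t=w$. Then $Q(w)/\nu=1+7x/q\equiv1$, which is excluded.

It remains to consider $\nu=1$, $7\mid q$. Here $7$ divides $B(t,\Lambda)$, and $t\notin7\Lambda$
because the root is primitive. As $7\nmid q_2$, the vector $t$ has support $\{1\}$, and
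$7\mid q_1$. Since $\nu=1$, we get $q_1\le84$, and so $q_2>27$. By \eqref{sqfree} and
\eqref{below}, $q<49$ and $y<49$. Thus the support of $z/7=t-(y/7)w$ contains $2$, and $z$ lies
on the second axis. This gives $Q(z)\ge49q_2>q(49-q)$, a contradiction.

\smallskip
Fix an admissible $w$, put $m=Q(w)/\nu$, and choose integers $\mu,\lambda$ with
$\mu m=1+7\lambda$. Then $\mu\not\equiv0,\pm1\pmod7$, and $\mu w$ is admissible too. Let $g$ be
the inversion in the hemisphere $\Sigma$ with centre $w/7$ and radius $\sqrt\nu/7$, followed by
the translation taking $w/7$ to $\mu w/7$. Translation by $\tau$, and inversion in the
hemisphere of radius $\rho$ about $0$, send $(x,y,t)$ to
\begin{equation*}
\bigl(x+B(t,\tau)+yQ(\tau),\ y,\ t+y\tau\bigr)\quad\text{and}\quad(\rho^2y,\ x/\rho^2,\ t),
\end{equation*}
respectively. Composing these maps and writing $\beta=B(t,w)/\nu\in\Z$, we get
\begin{equation*}
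g(x,y,t)=\Bigl(\mu^2mx+\nu\lambda^2y-\nu\mu\lambda\beta,\ \
\tfrac{49}\nu x+my-7\beta,\ \
t+\bigl(\tfrac7\nu\mu x+\lambda y-\mu\beta\bigr)w\Bigr).
\end{equation*}
Hence $g\in G$. It takes the top of $\Sigma$ to the top of $g\Sigma$, and both points lie in
$\Omega$. Therefore $\gamma g$ preserves a chamber for some $\gamma\in H$.

The stabilizer of a chamber is finite, so $\gamma g$ fixes a point of $\Hy^3$. As $g$ preserves
the height of this point, the point lies on $\Sigma$, and hence also on $\gamma g\Sigma$. The
centres of these two hemispheres are thus at most $2\sqrt\nu/7$ apart. Writing
$\gamma(\xi)=A\xi+t$, we obtain
\begin{equation*}
Q(z)\le4\nu\le28,\qquad z=w-\mu Aw-7t.
\end{equation*}
By \eqref{axis} with $q=1$, the vector $z$ lies on an axis. But $A$ only changes signs of
coordinates and $\mu\not\equiv\pm1$, so $z$ has support $I$. This contradicts \eqref{support}.
Hence $\D_k\le96^2<9240$, and the theorem is proved. \qed

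\begin{thebibliography}{99}

\bibitem{A} I.~Agol, Finiteness of arithmetic Kleinian reflection groups,
{\em International Congress of Mathematicians}, Vol.~II, Eur. Math. Soc., Z\"urich, 2006, 951--960.

\bibitem{B} M.~Belolipetsky, On fields of definition of arithmetic Kleinian reflection groups,
{\em Proc. Amer. Math. Soc.} {\bf 137} (2009), 1035--1038.

\bibitem{BL} M.~Belolipetsky, B.~Linowitz, On fields of definition of arithmetic Kleinian
reflection groups II, {\em Int. Math. Res. Not.} (2014); arXiv:1211.4443.

\bibitem{Bog} N.~Bogachev, From geometry to arithmetic of compact hyperbolic Coxeter polytopes,
arXiv:2003.11944.

\bibitem{Bo} A.~Borel, Commensurability classes and volumes of hyperbolic $3$-manifolds,
{\em Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)} {\bf 8} (1981), 1--33.

\bibitem{Bu} V.~O.~Bugaenko, Arithmetic crystallographic groups generated by reflections, and
reflective hyperbolic lattices, {\em Adv. Soviet Math.} {\bf 8} (1992), 33--55.

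\bibitem{CF} T.~Chinburg, E.~Friedman, The smallest arithmetic hyperbolic three-orbifold,
{\em Invent. Math.} {\bf 86} (1986), 507--527.

\bibitem{FH} D.~Fisher, S.~Hurtado, A new proof of finiteness of maximal arithmetic reflection
groups, {\em Ann. H. Lebesgue} {\bf 6} (2023); arXiv:2207.00258.

\bibitem{MM} C.~Maclachlan, G.~J.~Martin, $2$-generator arithmetic Kleinian groups,
{\em J. Reine Angew. Math.} {\bf 511} (1999), 95--117.

\bibitem{MR} C.~Maclachlan, A.~W.~Reid, {\em The Arithmetic of Hyperbolic $3$-Manifolds},
Grad. Texts in Math. {\bf 219}, Springer, 2003.

\bibitem{N1} V.~V.~Nikulin, On arithmetic groups generated by reflections in Lobachevsky spaces,
{\em Izv. Akad. Nauk SSSR Ser. Mat.} {\bf 44} (1980), 637--669.

\bibitem{N2} V.~V.~Nikulin, The transition constant for arithmetic hyperbolic reflection groups,
{\em Izv. Math.} {\bf 75} (2011), 971--1005.

\bibitem{SW} R.~Scharlau, C.~Walhorn, Integral lattices and hyperbolic reflection groups,
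{\em Ast\'erisque} {\bf 209} (1992), 279--291.

\bibitem{V1} E.~B.~Vinberg, Discrete groups generated by reflections in Lobachevskii spaces,
{\em Math. USSR-Sb.} {\bf 1} (1967), 429--444.

\bibitem{V2} E.~B.~Vinberg, Hyperbolic reflection groups,
{\em Russian Math. Surveys} {\bf 40} (1985), 31--75.

\bibitem{W} G.~L.~Watson, Transformations of a quadratic form which do not increase the
class-number, {\em Proc. London Math. Soc. (3)} {\bf 12} (1962), 577--587.

\end{thebibliography}
\end{document}
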